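\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\gen}{($\mf G$)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Rigidity of Weyl Chamber Flows via Holonomies]{On the Rigidity of Weyl Chamber Flows and the Group Generated by Stable Holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vinhage's theorem that generic restrictions of partially hyperbolic Weyl chamber flows on $G/\Gamma$ are locally rigid. Instead of trivializing a cocycle, we show that the stable holonomies of a perturbation generate an action of the universal cover of $G$, and we obtain the conjugacy from an orbit map. Periodic cycle functionals, Schur multipliers and superrigidity are not used.
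\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of local rigidity for generic restrictions of partially hyperbolic Weyl chamber flows. The theorem is due to Vinhage \cite{vinhage}, and our contribution is a shorter route to it.

A subgroup $A$ of a Lie group $G$ acts on a quotient $G/\Gamma$ by left translations. The simplest way to perturb such a \emph{homogeneous} action is to deform the inclusion $A\to G$. The action is \emph{locally rigid} if, up to a smooth change of coordinates, all small perturbations arise in this way.

Let $G$ be a connected semisimple Lie group whose simple factors all have real rank at least $2$. Let $\Gamma$ be an irreducible cocompact lattice, and put $M=G/\Gamma$. Fix an $\R$-split Cartan subgroup $N_A=\exp\mf h$ with set of roots $\Delta$. Its centralizer is $N=N_A\times N_K$, where $\Ad(N_K)$ is compact. The action of $N_A$ on $M$ is the \emph{partially hyperbolic Weyl chamber flow}. Let $A\cong\Z^k\times\R^l$ be a subgroup of $N_A$, not necessarily closed, and let $\mf a\subset\mf h$ be the span of $\log A$. The action $\alpha_0^a(x)=ax$ of $A$ on $M$ is a \emph{generic restriction} if:

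\medskip
\begin{itemize}
\item[\gen] for $r,s\in\Delta$ and $c\in\R$, the equality $r|_{\mf a}=c\,s|_{\mf a}$ implies $r=cs$.
\end{itemize}
\medskip

\noindent In particular no root vanishes on $\mf a$, and $\dim\mf a\ge2$. We measure the distance between two actions of $A$ in the $C^1$ topology, uniformly over a compact generating set of $A$. The notation $\alpha\to\alpha_0$ refers to this distance.

\begin{theorem}[The Main Theorem]\label{main}
Let $\alpha_0$ be a generic restriction, and let $\alpha$ be a $C^\infty$ action of $A$ on $M$ sufficiently $C^1$-close to $\alpha_0$. Then there are a continuous homomorphism $\iota:A\to N$ and a $C^\infty$ diffeomorphism $h$ of $M$ such that
\[
\alpha^a(h(x))=h(\iota(a)x)\qquad(a\in A,\ x\in M).
\]
As $\alpha\to\alpha_0$, the homomorphism $\iota$ tends to the inclusion.
\end{theorem}

Katok and Spatzier \cite{ks97} proved local rigidity for the Anosov actions on $N_K\backslash G/\Gamma$. In the partially hyperbolic setting, the results came in the following order:
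\begin{enumerate}[(i)]
\item $SL(d,\R)$ and $SL(d,\C)$, by Damjanovi\'c and Katok \cite{dk05,dk11};
\item split and complex groups, by Damjanovi\'c \cite{damjanovic};
\item orthogonal, unitary and symplectic groups, by Z.~J.~Wang \cite{wang1,wang2};
\item all generic restrictions, with $C^1$ in place of $C^2$ closeness, by Vinhage \cite{vinhage};
\item nongeneric restrictions and twisted examples, by Vinhage and Wang \cite{vw}.
\end{enumerate}

These proofs share one scheme, which also underlies recent work on centralizers \cite{zww1,zww2}. A H\"older leaf conjugacy reduces the problem to a cocycle over the perturbed action. The obstruction to trivializing this cocycle is a functional on cycles of Lyapunov foliations. One studies the cycles of $\alpha_0$ through the universal central extension of $G$, and shows that they correspond to the cycles of $\alpha$. In \cite{vinhage} the first of these steps rests on Deodhar's presentation theorem \cite{deodhar} and the solution of Hilbert's fifth problem, and noncontractible cycles are handled with Margulis' theorems. Finally one proves that the resulting semiconjugacy is invertible and smooth.

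We replace the cocycle and the two groups of cycles by a single transformation group. Take $G$ simply connected, and consider the space $Y$ of pairs of points of $G$ lying in the same coset of $N$. A stable subgroup acts on $Y$ as follows: translate the first point, and let the second follow it along a stable leaf of $\alpha$. We prove that these actions generate an action of $G$. The conjugacy is then the second coordinate of an orbit map. All simple factors are treated at once, and we need no H\"older regularity of the leaf conjugacy.

The topological conjugacy uses the invariant manifold theory of Hirsch, Pugh and Shub, property (T), characters of locally compact abelian groups, and textbook Lie theory. For smoothness we use normal forms, mixing and subelliptic regularity, as earlier proofs do. No result of the papers listed in (i)--(v) is assumed.

Several ideas are borrowed. Transporting paths between the two families of foliations is due to Damjanovi\'c and Katok \cite{dk11}. Letting paths act on center leaves, and using characters to play perfectness against Levi's theorem, are ideas of \cite{vinhage}, the work closest to ours. Spatzier and Vinhage \cite{sv} also assemble Lie group actions from Lyapunov foliations, by other means. The centrality statement in Proposition \ref{central} is of the kind proved by Steinberg \cite{steinberg} and Deodhar. We derive it from Tavgen's rank reduction trick \cite{tavgen,vss}. The smoothness argument is a variant of the one in \cite{ks97}. Smaller debts are noted where they occur.

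\subsection{Structure of the Paper}
Section \ref{roots-sec} contains two lemmas on root subgroups, and Section \ref{hol-sec} constructs the action on $Y$. In Section \ref{central-sec} we identify the acting group with $G$ (Lemma \ref{key}). Section \ref{conj-sec} extracts a topological conjugacy, and Section \ref{proof-sec} proves that it is smooth. Section \ref{comments-sec} comments on the hypotheses.

\section{Roots, Chambers and Stable Subgroups}\label{roots-sec}

We replace $G$ by its universal cover and $\Gamma$ by its preimage. This changes neither $M$ nor the actions, and the new $N$ projects into the old one. So from now on \emph{$G$ is simply connected}. Its center may be infinite.

Write $\mf g=\mf n\oplus\bigoplus_{r\in\Delta}\mf g_r$, where $\mf n=\Lie(N)$. A Cartan involution equal to $-1$ on $\mf h$ gives an inner product on $\mf g$, hence a right-invariant metric $d$ on $G$ and a metric on $M$. For $n\in N$, let $r(n)$ be the value of $r$ on the logarithm of the $N_A$-component of $n$. Then $\Ad(n)$ is isometric on $\mf n$, and is $e^{r(n)}$ times an isometry on $\mf g_r$.

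The \emph{chambers} are the components of $\mf a\setminus\bigcup_r\ker r$. Since $\log A$ contains a lattice of $\mf a$, we may fix a finite set $\mc A=\mc A^{-1}\subset A$ having one element in each chamber. For $r\in\Delta$ and $a\in\mc A$, put
\[
U_r=\exp\bigoplus_{c>0}\mf g_{cr},\qquad U^a=\exp\bigoplus_{r(a)<0}\mf g_r,\qquad U^{-a}=U^{a^{-1}},
\]
and write $|u|=\|\log u\|$ for elements of these groups. All of them are normalized by $N$. The product $NU^a$ is a closed semidirect product, and it meets $U^{-a}$ trivially.

Condition \gen\ has two consequences. First, if the roots $s,t$ are not proportional, then $U_s$ and $U_t$ lie in a common $U^a$. Second, suppose that $a,b\in\mc A$ are \emph{adjacent}, meaning that their chambers share a wall. The roots which vanish on this wall are the multiples of a single root $r$, and we choose $r(a)<0$. With $Q^+=U^a\cap U^b$ and $Q^-=U^{-a}\cap U^{-b}$, we get
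\begin{equation}\label{wall}
U^a=U_rQ^+,\quad U^{-a}=U_{-r}Q^-,\quad U^b=U_{-r}Q^+,\quad U^{-b}=U_rQ^-.
\end{equation}
The groups $Q^\pm$ are normalized by $N$, $U_r$ and $U_{-r}$, and each $U_s$ with $s\notin\R r$ lies in one of them. Any two elements of $\mc A$ are joined by a chain of adjacent elements.

\begin{lemma}\label{generation}
Each $U_r$ is generated by elements which lie in commutator subgroups of groups $\langle U_s,U_t\rangle$, where $s,t\notin\R r$ are nonproportional roots. The groups $U_r$ generate $G$.
\end{lemma}

\begin{proof}
Let $\mf q=\bigoplus_{s\notin\R r}\mf g_s$ and $\mf l=\mf n\oplus\bigoplus_{s\in\R r}\mf g_s$. Since $\mf g=\mf l\oplus\mf q$ and $[\mf l,\mf q]\subset\mf q$, the space $\mf q+[\mf q,\mf q]$ is an ideal. It meets every simple factor, because each has rank at least $2$. So it equals $\mf g$, which proves the second assertion.

Comparing weights, we see that $\Lie(U_r)$ is spanned by brackets $[X,X']$ with $X\in\mf g_s$, $X'\in\mf g_t$, $s,t\notin\R r$ and $s+t\in\R_{>0}\,r$. Such $s,t$ are not proportional. The one-parameter group $\exp(\R[X,X'])$ lies in the commutator subgroup of the analytic subgroup $\langle U_s,U_t\rangle$. These one-parameter groups generate $U_r$.
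\end{proof}

\begin{lemma}\label{rankone}
$\langle N,U_r,U_{-r}\rangle=NU_rU_{-r}U_r$.
\end{lemma}

\begin{proof}
The left side lies in the centralizer $L$ of $\ker r\subset\mf h$, whose semisimple part has real rank one. Put $P=NU_r$. The Bruhat decomposition \cite[Chapter VII]{knapp}, translated by a Weyl element, reads $L=PU_{-r}\sqcup Pw$, where $wU_rw^{-1}=U_{-r}$. If $g\in Pw$ and $e\ne u\in U_r$, then $gu\notin Pw$, since $wuw^{-1}\notin P$. Thus $gu\in PU_{-r}$.
\end{proof}

The vectors $\Ad(g)X$, with $g\in G$ and $X$ a root vector, span $\mf g$. Choose a basis $\Ad(g_i)X_i$ among them, and write each $g_i$ as a word in elements of the groups $U_r$. Then
\begin{equation}\label{chart}
(t_i)\longmapsto\prod_i g_i\exp(t_iX_i)g_i^{-1}
\end{equation}
is a chart of $G$ at $e$. We fix a small closed ball $O$ around $e$ in this chart.

\section{Stable Foliations and the Holonomy Action}\label{hol-sec}

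Fix $a_0\in\mc A$ and constants $0<\lambda<\Lambda$ with $\lambda<|r(a)|<\Lambda$ for all $r\in\Delta$ and $a\in\mc A$. Put $\kappa=\lambda^2/\Lambda$. Each $\alpha_0^a$, $a\in\mc A$, is normally hyperbolic to the smooth foliation by orbits of the identity component $N^\circ$, and is isometric along it. The strong stable manifold theorem and the leaf conjugacy theorem therefore give the following.

\begin{theorem}[{\cite[\S\S5--7]{hps}}]\label{hps}
Let $\alpha$ be sufficiently close to $\alpha_0$.
\begin{enumerate}[(a)]
\item For $a\in\mc A$, the map $f=\alpha^a$ has a continuous strong stable foliation $W^s_a$ with uniformly $C^\infty$ leaves, which it contracts by a factor of at most $e^{-\lambda}$. A point $q$ lies in $W^s_a(p)$ if and only if $d(f^kp,f^kq)=O(e^{-\kappa k})$ as $k\to+\infty$. As $\alpha\to\alpha_0$, the local leaves converge uniformly in $C^1$ to the local $U^a$-orbits.
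\item There is a homeomorphism $h_0$ of $M$ such that $h_0^{-1}\alpha^{a_0}h_0(x)$ lies in the local $N^\circ$-orbit of $a_0x$ for all $x$. It takes $N^\circ$-orbits to $C^1$ immersed submanifolds. As $\alpha\to\alpha_0$, the map $h_0$ tends to the identity, and the tangent spaces of these submanifolds tend uniformly to the right-invariant distribution $\mf n$.
\end{enumerate}
\end{theorem}

Lift $h_0$, $\alpha$ and the foliations to $G$, choosing the lifts of $h_0$ and of the generators of $\alpha$ near the identity and near the corresponding translations. A deck transformation close to the identity is trivial. Hence the lifts commute with the right action of $\Gamma$, and the lifted generators define an action of $A$. Put
\[
f_b=h_0^{-1}\alpha^bh_0\quad(b\in A),\qquad W^a=h_0^{-1}(W^s_a)\quad(a\in\mc A).
\]
By the characterization in (a), each $f_b$ permutes the leaves of each $W^a$.

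We will use the following observation twice. The map $V\mapsto N\exp V$, for small $V\in\bigoplus_r\mf g_r$, is a chart of $N\backslash G$. So for nearby $x,y\in G$ there is a unique small $V(x,y)$ with $y\in N\exp(V(x,y))x$. Suppose that
\begin{equation}\label{shadow}
x_{k+1}=n_kx_k,\qquad y_{k+1}\in Ny_k,\qquad d(x_k,y_k)\text{ is small},
\end{equation}
where the $n_k\in N$ are close to some $a\in\mc A$. Then $V(x_{k+1},y_{k+1})=\Ad(n_k)V(x_k,y_k)$, and these vectors stay bounded. Consequently $y_0\in NU^ax_0$ if \eqref{shadow} holds for all $k\ge0$, and $y_0\in Nx_0$ if it holds for all $k\in\Z$.

\begin{lemma}\label{leaves}
For all $b\in A$ and $x\in G$, the element $\beta(b,x)=f_b(x)x^{-1}$ lies in $N$. As $\alpha\to\alpha_0$ it tends to $b$, uniformly in $x$ and locally uniformly in $b$.
\end{lemma}

\begin{proof}
The convergence is clear, and the first assertion holds for $a_0$ by Theorem \ref{hps}(b). For $b$ in a compact generating set, put $x_k=f_{a_0}^k(x)$ and $y_k=b^{-1}f_b(x_k)$. Since $f_b$ commutes with $f_{a_0}$, all the $y_k$ lie in $Nf_b(x)$. Thus \eqref{shadow} holds for all $k\in\Z$, and $f_b(x)\in Nx$.
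\end{proof}

\begin{proposition}\label{graphs}
For $a\in\mc A$ and $y\in G$, the leaf $W^a(y)$ lies in $NU^ay$. It meets each coset $Nuy$, $u\in U^a$, in exactly one point $\eta_a(u,y)$. Moreover:
\begin{enumerate}[(i)]
\item $\eta_a$ is continuous, and $d(\eta_a(u,y),uy)\to0$ as $\alpha\to\alpha_0$, uniformly in $y$ and locally uniformly in $u$;
\item $\eta_a(u,y)=\eta_b(u,y)$ whenever $a,b\in\mc A$ and $u\in U^a\cap U^b$.
\end{enumerate}
\end{proposition}

\begin{proof}
The forward $f_a$-orbits of two points of a leaf eventually satisfy \eqref{shadow}. With Lemma \ref{leaves}, this gives $W^a(y)\subset NU^ay$. If the two points lie in one coset of $N$, then after enough iterations they lie in one local $N^\circ$-orbit and in one local leaf of $W^a$. The images of these two discs under $h_0$ are nearly tangent to $\mf n$ and to $\Lie(U^a)$, so they meet at most once. This proves uniqueness. By Lemma \ref{leaves}, for all $b\in A$,
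\begin{equation}\label{equiv}
f_b(\eta_a(u,y))=\eta_a(\beta u\beta^{-1},f_b(y)),\qquad\beta=\beta(b,y),
\end{equation}
and one side is defined exactly when the other is.

Fix a small $\delta>0$, independent of $\alpha$. By Theorem \ref{hps}, there is a continuous map $j_y$ from $\{u\in U^a:|u|\le2\delta\}$ into the local leaf at $y$, with $j_y(u)$ uniformly close to $uy$. The $U^a$-component of $j_y(u)y^{-1}\in NU^a$ is then uniformly close to $u$. By Brouwer's theorem it takes every value of norm at most $\delta$. So for $|u|\le\delta$, the point $\eta_a(u,y)$ exists, lies in the local leaf, and is close to $uy$. It depends continuously on $(u,y)$, because it is unique and the closed local leaves vary continuously. For $u$ in any given compact set, \eqref{equiv} with $b$ a fixed high power of $a$ reduces these assertions, apart from lying in the local leaf, to the case $|u|\le\delta$. This proves existence and (i).

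If $|u|\le\delta e^{-\Lambda j}$ with $j\ge 0$, then by \eqref{equiv} the images of $y$ and $\eta_a(u,y)$ under $f_a^{-j}$ still lie in one local leaf. Contracting $j$ times, with $j$ as large as possible, gives
\[
d\big(h_0(y),h_0(\eta_a(u,y))\big)\le \mathrm{const}\cdot|u|^{\lambda/\Lambda}\qquad(|u|\le\delta).
\]
Now let $u\in U^a\cap U^b$ and $y'=\eta_a(u,y)$. By \eqref{equiv}, $f_b^k(y')=\eta_a(u_k,f_b^k(y))$ with $|u_k|\le e^{-\lambda k}|u|$. So the $\alpha^b$-orbits of $h_0(y)$ and $h_0(y')$ approach each other at the rate $O(e^{-\kappa k})$. Hence $y'\in W^b(y)$, which proves (ii).
\end{proof}

We can now define the holonomy action. Consider the manifold
\[
Y=\{(x,y)\in G\times G: y\in Nx\},\qquad\text{with base point }o=(e,e).
\]
For $u\in U^a$ and $n\in N$, put
\[
\wh u(x,y)=\big(ux,\ W^a(y)\cap Nux\big),\qquad \tau_n(x,y)=(nx,y).
\]
In coordinates, $\wh u(x,nx)=(ux,\eta_a(nun^{-1},nx))$. By Proposition \ref{graphs}, $u\mapsto\wh u$ is a continuous action of $U^a$ on $Y$, and $\wh u$ does not depend on the group $U^a$ containing $u$. The definitions give
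\begin{equation}\label{normalize}
\tau_n\wh u\,\tau_n^{-1}=\wh{nun^{-1}}.
\end{equation}
Let $H\subset\Homeo(Y)$ be the group generated by all the maps $\wh u$. Put $\wh N=\tau(N)$ and $\mc G=\wh NH$. An element $g\in\mc G$ acts on the first coordinate by a left translation $\pi(g)$. This defines a homomorphism $\pi:\mc G\to G$, and $\pi(H)=G$.

We give $\Homeo(Y)$ the metrizable group topology of locally uniform convergence of maps and their inverses. Putting a hat on each letter of \eqref{chart} produces a continuous map
\[
\sigma:O\to H,\qquad\pi(\sigma(g))=g,\qquad\sigma(e)=\mathrm{id}.
\]
Let $w$ be a product of boundedly many letters $\wh u$, with the $u$ taken from a fixed compact set. Proposition \ref{graphs}(i) and induction on the length show that
\begin{equation}\label{close}
d\big(\mathrm{pr}_2(w(x,x)),\ \pi(w)x\big)\to0\quad\text{as }\alpha\to\alpha_0,
\end{equation}
uniformly in $w$ and $x$. The next proof is the usual degree argument for stable accessibility; compare \cite{gps}.

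\begin{proposition}\label{transitive}
The group $\mc G$ acts transitively on $Y$. Every compact subset of $Y$ is contained in $\mc Ko$ for some compact set $\mc K\subset\mc G$.
\end{proposition}

\begin{proof}
Write $\sigma(g)(x,x)=(gx,F_x(g)x)$. By \eqref{close}, the continuous map $F_x:O\to G$ is uniformly close to the inclusion, so its image contains a neighborhood of $e$. Given $(x',y')\in Y$ near $(x,x)$, choose $g\in O$ with $F_x(g)x=y'$. Then $(x',y')=\tau_n\sigma(g)(x,x)$, where $n=x'x^{-1}g^{-1}\in N$ is bounded. Thus a compact subset of $\mc G$ carries $(x,x)$ onto a neighborhood of $(x,x)$.

Every $\wh N$-orbit meets the diagonal, so all $\mc G$-orbits are open. The diagonal is connected, so there is only one orbit. Finally, a compact set is covered by finitely many translates of the neighborhood of $o$ found above.
\end{proof}

\section{The Group of Holonomies and Central Extensions}\label{central-sec}

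Put $K=\ker(\pi:\mc G\to G)$ and $Z=K\cap H$. Our goal is to show that $Z$ is trivial.

\begin{proposition}\label{central}
The group $H$ is perfect, and $K$ commutes with $H$. Consequently $Z$ is central in $\mc G$.
\end{proposition}

\begin{proof}
Each group $\langle U_s,U_t\rangle$ in Lemma \ref{generation} lies in some $U^c$, on which $u\mapsto\wh u$ is a homomorphism. So every $\wh U_r$ lies in $[H,H]$, and also in the group generated by the $\wh U_s$ with $s\notin\R r$. In particular $H$ is perfect.

Let $C$ be the group of elements of $K$ which commute with $H$. It is normal in $\mc G$. Let $a,b\in\mc A$ be adjacent, and use the notation of \eqref{wall}. By the first paragraph, $\wh Q^+$ and $\wh Q^-$ generate $H$. Put $\mc L=\langle\wh N,\wh U_r,\wh U_{-r}\rangle$. Then
\[
g\,\wh q\,g^{-1}=\wh{\pi(g)q\pi(g)^{-1}}\qquad(g\in\mc L,\ q\in Q^\pm).
\]
Indeed, for $g\in\wh N$ this is \eqref{normalize}, and for $g\in\wh U_{\pm r}$ it is a relation inside one of the four groups in \eqref{wall}. Hence $\mc L\cap K\subset C$, and Lemma \ref{rankone} gives
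\[
C\mc L=C\wh N\wh U_r\wh U_{-r}\wh U_r=C\wh N\wh U_{-r}\wh U_r\wh U_{-r}.
\]
Since $\mc L$ normalizes $\wh Q^\pm$, we obtain from \eqref{wall} that
\[
C\wh N\,\wh U^a\wh U^{-a}\wh U^a=C\mc L\,\wh Q^+\wh Q^-\wh Q^+=C\wh N\,\wh U^b\wh U^{-b}\wh U^b.
\]
The set on the left is therefore independent of $a\in\mc A$. It contains $\wh N$ and is invariant under right multiplication by every $\wh U^a$. So it is all of $\mc G$.

Now write an element of $K$ as $c\,\tau_n\wh u_1\wh v\,\wh u_2$, with $c\in C$, $u_i\in U^a$ and $v\in U^{-a}$. Then $nu_1vu_2=e$, so $v\in NU^a\cap U^{-a}=\{e\}$. It follows that $n=e$ and $u_1u_2=e$, so the element is $c$. Thus $K=C$. Finally, $\mc G=HK$, and $Z$ commutes with both factors.
\end{proof}

The next lemma is a case of a familiar principle: a map commuting with a transitive group is controlled by its value at one point. See \cite{zww1} for related statements about centralizers.

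\begin{lemma}\label{lc}
The closure $\overline Z$ of $Z$ in $\Homeo(Y)$ is a locally compact abelian group.
\end{lemma}

\begin{proof}
The group $\overline Z$ is abelian and commutes with $\mc G$. It suffices to show that a sequence $z_j\in\overline Z$, with $z_jo$ in a compact set, has a convergent subsequence. By Proposition \ref{transitive}, $z_jo=k_jo$ with $k_j$ in a compact subset of $\mc G$, and we may assume that $k_j\to k$. For $g\in\mc G$,
\[
z_j(go)=gk_jo\to gko,\qquad z_j^{-1}(go)=gk_j^{-1}o\to gk^{-1}o,
\]
uniformly for $g$ in compact sets. By Proposition \ref{transitive} again, $z_j$ and $z_j^{-1}$ converge locally uniformly on $Y$. Their limits are mutually inverse homeomorphisms.
\end{proof}

The following fact is due to Bargmann \cite{bargmann}. We include the short proof. Here $\T$ is the unit circle.

\begin{proposition}\label{bargmann}
Let $1\to\T\to E\to G\to1$ be a central extension of abstract groups. Suppose that it has a section $\zeta$ near $e$, with $\zeta(e)=e$, such that $\zeta(x)\zeta(y)\zeta(xy)^{-1}\in\T$ is continuous near $(e,e)$. Then the extension splits.
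\end{proposition}

\begin{proof}
All variables range over small neighborhoods of $e$. Write $\zeta(x)\zeta(y)=\zeta(xy)e^{i\xi(x,y)}$, with $\xi$ real, continuous and zero at $(e,e)$. Associativity gives
\[
\xi(x,y)+\xi(xy,z)=\xi(y,z)+\xi(x,yz).
\]
Dividing $\zeta$ by $e^{i\mu}$ replaces $\xi(x,y)$ by $\xi(x,y)+\mu(xy)-\mu(x)-\mu(y)$. Let $\varphi$ be a smooth bump function near $e$ with Haar integral $1$. Taking $\mu(x)=\int\xi(x,z)\varphi(z)\,dz$ and using the identity above, we replace $\xi$ by
\[
\xi_1(x,y)=\int\xi(x,z)\big(\varphi(y^{-1}z)-\varphi(z)\big)\,dz.
\]
All derivatives of $\xi_1$ in $y$ exist and are jointly continuous. Next, taking $\mu(x)=\int\xi_1(z,x)\varphi(z)\,dz$, we replace $\xi_1$ by
\[
\xi_2(x,y)=\int\xi_1(z,y)\big(\varphi(zx^{-1})-\varphi(z)\big)\,dz,
\]
which is smooth. So $(x,t)(y,t')=(xy,t+t'+\xi_2(x,y))$ defines a local Lie group. Its Lie algebra is a central extension of $\mf g$, and this splits by Levi's theorem. Integrating the splitting gives a section of $E\to G$ near $e$ which is a local homomorphism. As $G$ is simply connected, it extends to a homomorphism $G\to E$, which is again a section.
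\end{proof}

\begin{lemma}[Key Lemma]\label{key}
The map $\pi:H\to G$ is bijective, and its inverse is a continuous action of $G$ on $Y$.
\end{lemma}

\begin{proof}
Let $\chi:\overline Z\to\T$ be a continuous character, and put
\[
E=(H\times\T)\big/\{(z,\chi(z)^{-1}):z\in Z\}.
\]
This is a central extension of $G$ by $\T$. Its local section $x\mapsto[\sigma(x),1]$ has the continuous cocycle $\chi(\sigma(x)\sigma(y)\sigma(xy)^{-1})$. By Proposition \ref{bargmann}, there is a homomorphism $E\to\T$ which is the identity on $\T$. Composing it with $H\to E$ extends $\chi|_Z$ to a homomorphism $H\to\T$. Since $H$ is perfect, $\chi|_Z$ is trivial.

Continuous characters separate the points of a locally compact abelian group. So $Z$ is trivial by Lemma \ref{lc}. The inverse of $\pi|_H$ agrees with $\sigma$ on $O$, and is therefore continuous.
\end{proof}

From now on $\sigma:G\to H$ denotes this inverse. In particular $\sigma(u)=\wh u$ for $u\in U^a$.

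\section{The Conjugacy as an Orbit Map}\label{conj-sec}

Define a continuous map $h_1:G\to G$ by
\[
\sigma(g)o=(g,h_1(g)).
\]
Then $h_1(e)=e$ and $h_1(g)\in Ng$. By the definition of $\wh u$ and Proposition \ref{graphs},
\begin{equation}\label{foliations}
h_1(U^ag)=W^a(h_1(g))\qquad(a\in\mc A).
\end{equation}
Every compact subset of $G$ lies in a power of $O$. So \eqref{close} shows that $h_1$ tends to the identity locally uniformly as $\alpha\to\alpha_0$.

\begin{proposition}\label{homeo}
The map $h_1$ is a homeomorphism.
\end{proposition}

\begin{proof}
It is onto, because $\wh NH$ is transitive on $Y$ and $\wh N$ does not move the second coordinate.

Two points with the same image have the form $g$ and $ng$ with $n\in N$. Now $h_1(ng)=h_1(g)$ holds exactly when $\tau_n^{-1}\sigma(n)$ fixes $\sigma(g)o$. The element $\tau_n^{-1}\sigma(n)$ lies in $K$, so it commutes with $\sigma(g)$. The condition is therefore independent of $g$. It follows that $S=h_1^{-1}(e)$ is a closed subgroup, and that $h_1$ induces a continuous bijection $S\backslash G\to G$.

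Fix a small $\ve>0$. If $\alpha$ is close to $\alpha_0$, then $S$ contains no element $\exp X$ with $\ve\le\|X\|\le2\ve$. Taking powers, it contains none with $0<\|X\|\le2\ve$. So $S$ is discrete, and by invariance of domain $S\backslash G\to G$ is a homeomorphism. Thus $S\backslash G$ is simply connected, and $S=\{e\}$.
\end{proof}

By Brouwer's theorem, $h_1^{-1}$ also tends to the identity locally uniformly as $\alpha\to\alpha_0$.

To descend to $M$, we use that $G$, and hence $\Gamma$, has property (T), even when the center is infinite \cite[\S\S1.7, 3.5]{bhv}. So $\Gamma$ has a finite generating set $\Sigma$, and $\Hom(\Gamma,\R)=0$. The next lemma is the simplest case of Weil's rigidity criterion \cite{weil}.

\begin{lemma}\label{small}
A homomorphism $\rho:\Gamma\to N$ which maps $\Sigma$ sufficiently close to $e$ is trivial.
\end{lemma}

\begin{proof}
Otherwise there are homomorphisms $\rho_j$ with $0<\ve_j=\max_{\gamma\in\Sigma}\|\log\rho_j(\gamma)\|\to0$. Since $\log(\exp X\exp X')=X+X'+O(\|X\|\|X'\|)$, a subsequence of $\ve_j^{-1}\log\rho_j$ converges pointwise to a nonzero homomorphism $\Gamma\to\mf n$. This is impossible.
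\end{proof}

\begin{theorem}\label{topological}
There are a homeomorphism $h$ of $M$ and a continuous homomorphism $\iota:A\to N$ such that
\[
\alpha^b(h(x))=h(\iota(b)x),\qquad h(U^ax)=W^s_a(h(x))
\]
for all $b\in A$, $a\in\mc A$ and $x\in M$. As $\alpha\to\alpha_0$, the homomorphism $\iota$ tends to the inclusion.
\end{theorem}

\begin{proof}
Suppose that a map $g\mapsto n(g)g$, with $n(g)\in N$, takes cosets $U^ag$ into cosets of $U^a$ for every $a\in\mc A$. Then $n(ug)n(g)^{-1}\in N\cap U^a=\{e\}$ for all $u\in U^a$. The groups $U^a$ generate $G$, so $n$ is constant.

By Lemma \ref{leaves} and \eqref{foliations}, this applies to $h_1^{-1}f_bh_1$. The right action of $\Gamma$ also permutes the leaves of each $W^a$, so it applies to $g\mapsto h_1^{-1}(h_1(g)\gamma)\gamma^{-1}$ for $\gamma\in\Gamma$. We obtain elements $\iota(b),\rho(\gamma)\in N$ with
\[
f_b(h_1(g))=h_1(\iota(b)g),\qquad h_1(g)\gamma=h_1(\rho(\gamma)^{-1}g\gamma).
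\]
These identities show that $\iota$ and $\rho$ are homomorphisms. Setting $g=e$ gives
\[
\iota(b)=h_1^{-1}(f_b(e)),\qquad\rho(\gamma)^{-1}=h_1^{-1}(\gamma)\gamma^{-1}.
\]
So $\iota$ is continuous and tends to the inclusion, while $\rho(\Sigma)$ tends to $e$. By Lemma \ref{small}, $\rho$ is trivial. Hence $h_1$ descends to a homeomorphism of $M$, and we take $h=h_0h_1$.
\end{proof}

\section{A proof of Theorem \ref{main}}\label{proof-sec}

It remains to show that $h$ is a $C^\infty$ diffeomorphism. We use three standard results. The first is the normal form theorem of Guysinsky and Katok \cite{gk}, as completed by Kalinin and Sadovskaya \cite{kasa}.

\begin{theorem}[{\cite[Theorem 4.6]{kalinin}}]\label{nf}
Given $\chi_1<\dots<\chi_\ell<0$, there are $\ve>0$ and $m\in\mathbb N$ with the following property. Let $f$ be a $C^\infty$ diffeomorphism of $M$ preserving a continuous foliation $W$ with uniformly $C^\infty$ leaves. Suppose that $TW$ has a continuous invariant splitting $\bigoplus E^i$ with $e^{\chi_i-\ve}\|v\|\le\|Df\,v\|\le e^{\chi_i+\ve}\|v\|$ on $E^i$. Then there are $C^\infty$ diffeomorphisms $\Phi_p:W(p)\to T_pW$ with $\Phi_p(p)=0$, depending continuously on $p$ in the $C^\infty$ topology on balls, such that the following maps are polynomial of degree at most $m$:
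\begin{enumerate}[(a)]
\item $\Phi_{g(p)}\circ g\circ\Phi_p^{-1}$, for every $C^\infty$ diffeomorphism $g$ which commutes with $f$ and preserves $W$;
\item $\Phi_p\circ\Phi_q^{-1}$, for $q\in W(p)$.
\end{enumerate}
\end{theorem}

Dominated splittings persist under $C^1$ perturbations. So this theorem applies to $f=\alpha^a$ and $W=W^s_a$, the $\chi_i$ being the negative numbers among the $r(a)$.

The second result is subelliptic regularity. We state it only for the right-invariant distributions $\Lie(U_r)$, which generate $\mf g$ by Lemma \ref{generation}.

\begin{theorem}[{\cite[Theorem 2.1]{ks94}}]\label{subelliptic}
Let $\phi$ be a continuous function on $M$. Suppose that for every $r\in\Delta$ all derivatives of $\phi$ along the $U_r$-orbits exist and are continuous on $M$. Then $\phi$ is $C^\infty$.
\end{theorem}

The third is the Howe--Moore theorem \cite{hm}: if $g_j\to\infty$ modulo the center of $G$, then the sequence $g_j$ is mixing on $M$. (A finite index subgroup of the center lies in $\Gamma$ \cite[Chapter V]{raghunathan}, so the version for finite center applies.) By Baire's theorem we get:

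\medskip
\begin{itemize}
\item[($\mf M$)] for a dense set of $x\in M$, every point of $M$ is a subsequential limit of $g_jx$.
\end{itemize}
\medskip

\begin{proposition}\label{smooth}
The map $h$ is $C^\infty$.
\end{proposition}

\begin{proof}
Fix $r\in\Delta$ and $a\in\mc A$ with $r(a)<0$. Let $\Phi$ be the charts of Theorem \ref{nf} for $W=W^s_a$. For $x\in M$, define
\[
\psi_x:U_r\to T_{h(x)}W,\qquad\psi_x(u)=\Phi_{h(x)}(h(ux)).
\]
This is jointly continuous in $x$ and $u$. By a \emph{coordinate} of $\psi_x$ we mean its composition with a linear functional. Let $\mc V\subset C(U_r)$ be the span of all coordinates of all the maps $\psi_x$.

We claim that $\mc V$ is finite-dimensional. Since $\dim\mf a\ge2$ and $\iota$ is close to the inclusion, $A$ contains a copy of $\Z^2$ on which the $N_A$-component of $\iota$ is injective with discrete image. Choose $b_j\to\infty$ in this $\Z^2$ with $r(\iota(b_j))$ bounded, and put $g_j=\iota(b_j)$. After passing to a subsequence, the automorphisms $\theta_j(u)=g_jug_j^{-1}$ of $U_r$ converge to an automorphism $\theta$. Choose $x_0$ as in ($\mf M$). By Theorem \ref{nf}(a), applied to $\alpha^{b_j}$,
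\[
\psi_{g_jx_0}\circ\theta_j=P_j\circ\psi_{x_0},
\]
where $P_j$ is a polynomial map of degree at most $m$. The real polynomials of degree at most $m$ in $\psi_{x_0}$ form a finite-dimensional, hence closed, subspace $\mc V_0\subset C(U_r)$. Letting $g_jx_0\to x$ along a subsequence, we find that the coordinates of $\psi_x\circ\theta$ lie in $\mc V_0$ for every $x$. This proves the claim.

For $u,v\in U_r$ we have
\[
\psi_x(uv)=\big(\Phi_{h(x)}\circ\Phi_{h(vx)}^{-1}\big)(\psi_{vx}(u)).
\]
By Theorem \ref{nf}(b), all right translates of a coordinate of $\psi_x$ are polynomials of degree at most $m$ in elements of $\mc V$. So they span a finite-dimensional space. The coordinate is then a matrix coefficient of a continuous finite-dimensional representation of $U_r$, and is therefore smooth.

Thus $\mc V$ is a finite-dimensional space of smooth functions. On such a space, locally uniform convergence implies locally uniform convergence of all derivatives. So all derivatives of $u\mapsto h(ux)=\Phi_{h(x)}^{-1}(\psi_x(u))$ at $u=e$ exist and depend continuously on $x$. Now apply Theorem \ref{subelliptic} to $\phi\circ h$, for every $\phi\in C^\infty(M)$.
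\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{topological} and Proposition \ref{smooth}, we only need to show that $J=|\det Dh|$ never vanishes. By Sard's theorem, it is positive somewhere.

Fix $a\in\mc A$ and $u\in U^a$. Put $g=\iota(a)$ and $\phi=\log|\det D\alpha^a|\circ h$. Translations preserve volume, so the conjugacy equation gives $J(gx)=e^{\phi(x)}J(x)$. The function $\phi$ is Lipschitz, and $d(g^kux,g^kx)$ decays exponentially, uniformly in $x$. So there is a constant $C_u$ with
\[
J(g^kux)\,J(x)\le C_u\,J(g^kx)\,J(ux)\qquad(x\in M,\ k\ge0).
\]
Take $x$ as in ($\mf M$) for the sequence $g^k$. Along a subsequence, $g^kx$ and $g^kux$ converge to a common point where $J>0$. Hence $J(x)\le C_uJ(ux)$. Such points $x$ are dense, so this inequality holds on all of $M$.

The nonempty set $\{J>0\}$ is therefore invariant under every $U^a$, hence under $G$. So it equals $M$, and the smooth homeomorphism $h$ is a diffeomorphism.
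\end{proof}

\section{Comments on the Hypotheses and Other Cases}\label{comments-sec}

Sections \ref{hol-sec} to \ref{conj-sec} use only one derivative of $\alpha$, and they do not use the irreducibility of $\Gamma$. So Theorem \ref{topological} also holds for perturbations by $C^1$ diffeomorphisms, and for reducible cocompact lattices.

Genericity is used to place any two nonproportional root groups in a common stable subgroup, and to ensure that only one line of roots changes sign across a wall. Without it, the group $\mc L$ in Proposition \ref{central} need not have rank one, and the center foliation may be larger than the foliation by $N^\circ$-orbits. We make no claim about such actions or about the twisted examples, for which we refer to \cite{vw}. Nor do we reprove the cocycle rigidity theorem of \cite{vinhage}, which our argument bypasses.

\end{document}
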